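\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CP}{C^*(G,A,\alpha)}

\begin{document}

\title[Finite group actions and tracial $\cZ$-absorption]
{Finite group actions and tracial $\cZ$-absorption: a direct proof}
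\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Amini, Golestani, Jamali, and
Phillips. Suppose that a finite group acts with the weak tracial Rokhlin
property on a simple, possibly nonunital, tracially $\cZ$-absorbing
C*-algebra $A$. Then each C*-algebra lying between the fixed point algebra
and $A$, or between $A$ and the crossed product, is simple and tracially
$\cZ$-absorbing. It is nuclear and $\cZ$-stable when $A$ is separable and
nuclear. One elementary inequality lets us treat all these algebras at
once. It replaces Kishimoto's simplicity theorem, the passage to a corner
of the crossed product, and Izumi's Galois correspondence, and it removes
a $\sigma$-unitality hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec_intro}

Crossed products and fixed point algebras are a basic source of simple
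C*-algebras. To bring them within reach of the classification program, one
has to show that they absorb the Jiang--Su algebra $\cZ$. A convenient
route is through tracial $\cZ$-absorption, a local property introduced by
Hirshberg and Orovitz \cite{HO} and extended to nonunital algebras by
Amini, Golestani, Jamali, and Phillips \cite{AGJP21}. It agrees with
$\cZ$-stability on simple separable nuclear C*-algebras \cite{HO,CLS}, but
is weaker in general \cite{AGJP21}.

\medskip

Much is known for unital algebras. Hirshberg and Orovitz proved that
tracial $\cZ$-absorption passes to crossed products by finite group
actions with their generalized tracial Rokhlin property
\cite[Theorem~5.6]{HO}. There are related results for inclusions of finite
index \cite{LO} and for compact groups \cite{FT}. For simple separable
unital nuclear stably finite $\cZ$-stable algebras, the preprint
\cite{OAI} announces equivariant $\cZ$-stability of all actions of
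countable amenable groups.

\medskip

The following theorem needs no unit, and its first two parts need no
nuclearity. It is the main theorem on finite group actions in
\cite{AGJP22}, and the first theorem stated there, except that in that
paper Part~\eqref{A2} assumes that $A$ is $\sigma$-unital. Our purpose is
to prove it directly. (We do not discuss the separate results of
\cite{AGJP22} on permutation actions and integer actions.)

\begin{thmx}\label{thmA}
Suppose that $G$ is a finite group, that $A$ is a simple tracially
$\cZ$-absorbing C*-algebra, and that $\af\colon G\to\Aut(A)$ has the weak
tracial Rokhlin property.
\begin{enumerate}
\item\label{A1}
Both $A^\af$ and $\CP$ are simple and tracially $\cZ$-absorbing.
\item\label{A2}
So is every C*-algebra $C$ such that
\begin{equation}\label{eq_int}
A^\af\subseteq C\subseteq A
\qquad\text{or}\qquad
A\subseteq C\subseteq \CP.
\end{equation}
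\item\label{A3}
When $A$ is separable and nuclear, every such $C$ is nuclear and
$\cZ$-stable.
\end{enumerate}
\end{thmx}

The proof in \cite{AGJP22} has three stages. The crossed product comes
first, by means of pointwise outerness \cite{FG}, Kishimoto's simplicity
theorem \cite{Ki}, a nonunital form of \cite[Lemma~5.1]{HO}, and an
averaging construction. The fixed point algebra is then reached through
Rosenberg's theorem \cite{Ros} and the permanence of tracial
$\cZ$-absorption under hereditary subalgebras \cite{AGJP21}. Finally, the
other algebras are identified by Izumi's Galois correspondence
\cite[Corollary~6.6]{Iz}, which comes from sector theory and is the source
of the $\sigma$-unitality hypothesis, and the action is restricted to
subgroups.

Of these ingredients we keep only the averaging construction. We prove
Part~\eqref{A2}, which contains Part~\eqref{A1}, without identifying $C$.
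Given a nonzero $a\in C_+$, we find a nonzero $c\in A_+$ such that any
\emph{invariant} element of the form $\sum_{i=1}^k v_i^*cv_i$, with
$v_i\in A$, is dominated by an element $\sum_{i=1}^k w_i^*a^2w_i$, with
$w_i\in C$ (Proposition~\ref{prop_comp}). Allowing arbitrary $k$ shows
that $C$ is simple. Taking $k=1$ carries Cuntz smallness from $A$ to $C$.
It then suffices to have order zero maps with values in $A^\af$
(Lemma~\ref{lem_oz}), since $A^\af$ lies in every $C$.

In Part~\eqref{A3}, nuclearity follows from the Pimsner--Popa inequality.
As in \cite{AGJP22}, $\cZ$-stability then follows from
\cite[Theorem~A]{CLS}. The implication quoted from that paper is exactly
Part~\eqref{A3} for the trivial group. No result about group actions is
quoted in our proof.

\medskip

Several of the ideas have earlier sources. Averaging an order zero map
over a Rokhlin tower is due to Hirshberg and Orovitz, and
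Lemma~\ref{lem_oz} is the exactly invariant form of
\cite[Lemma~2.4]{AGJP22}, whose possibility is noted after that lemma. We
prove it in a sequence algebra, in the manner of \cite{LO,CLS}. Cutting
away the nontrivial coefficients of an element of a crossed product is the
method of \cite{Ki}, and our test for simplicity is a nonunital form of
R{\o}rdam's relative fullness \cite{Ro}. Rokhlin elements are used in
\cite{AGP,AE} to move Cuntz subequivalences between invariant elements
from $A$ to $A^\af$. What is added here is the identity \eqref{eq_key} and
its consequence \eqref{eq_dom}, in which $a$ need not be invariant. They
cover the algebras between $A^\af$ and $A$, whose simplicity is deduced
from Izumi's theorem in both \cite{AGJP22} and \cite{ER}.

\medskip

Section~\ref{sec_fg} contains the proof of Parts \eqref{A1}
and~\eqref{A2}, and Section~\ref{sec_nuc} that of Part~\eqref{A3}.

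\medskip

Our notation is as follows. The finite group $G$ has order $N$ and
identity~$1$, and $u_g$ denotes the canonical unitary multiplier of $\CP$.
We put
\[
T(a)=\sum_{g\in G}\af_g(a)\in A^\af \qquad (a\in A).
\]
A C*-algebra $C$ satisfying \eqref{eq_int} is called \emph{intermediate}.
Applying $N^{-1}T$ to an approximate identity of $A$ shows that $A^\af$
contains an approximate identity of positive contractions for every
intermediate algebra. For $a,b\in C_+$, we write $a\precsim_C b$ if $a$ is
a limit of elements $v^*bv$ with $v\in C$, omitting the subscript when
$C=A$. Expressions such as $1-a$ are formed in the unitization. Simple
algebras are taken to be nonzero, and ``c.p.c.'' means completely positive
and contractive.

\section{Finite group actions}\label{sec_fg}

The goal of this section is Theorem~\ref{thm_fg}, which gives the first
two parts of Theorem~\ref{thmA}. We begin with the two definitions, in the
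form used in \cite{AGJP22}.

\begin{definition}[\cite{AGJP21}]\label{def_tza}
A simple C*-algebra $A\not\cong\mathbb{C}$ is \emph{tracially
$\cZ$-absorbing} if, given a finite set $F\subseteq A$, $\ep>0$, $n\in\N$,
and $x,a\in A_+$ with $a\neq0$, one can find a c.p.c.\ order zero map
$\ph\colon M_n\to A$ satisfying:
\begin{enumerate}
\item\label{Z1}
$\bigl(x(1-\ph(1))x-\ep\bigr)_+\precsim a$.
\item\label{Z2}
$\|[\ph(z),y]\|<\ep$ for all $y\in F$ and all contractions $z\in M_n$.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{FG}]\label{def_wtrp}
An action $\af$ of $G$ on a simple C*-algebra $A$ has the \emph{weak
tracial Rokhlin property} if, given a finite set $F\subseteq A$, $\ep>0$,
and $x,d\in A_+$ with $\|d\|=1$, one can find orthogonal positive
contractions $(f_g)_{g\in G}$ in $A$, with sum $f$, satisfying:
\begin{enumerate}
\item
$\|[f_g,y]\|<\ep$ for all $g\in G$ and $y\in F$.
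\item
$\|\af_g(f_s)-f_{gs}\|<\ep$ for all $g,s\in G$.
\item
$\bigl(x(1-f)x-\ep\bigr)_+\precsim d$.
\item
$\|fdf\|>1-\ep$.
\end{enumerate}
\end{definition}

We use the elementary rules for Cuntz subequivalence
\cite[Section~2]{KR00} and the following standard facts.
\begin{itemize}
\item[(F1)]
If $a,b\in A_+$ and $\|a-b\|<\ep$, then $(a-\ep)_+=v^*bv$ for some
$v\in A$ \cite[Lemma~2.2]{KR02}.
\item[(F2)]
If $A$ is simple and $c\in A_+\setminus\{0\}$, then the finite sums
$\sum_i v_i^*cv_i$, with $v_i\in A$, are dense in $A_+$
(see \cite[Lemma~1.13]{Ph}).
\item[(F3)]
A c.p.c.\ order zero map from $M_n$ into a quotient C*-algebra lifts to a
c.p.c.\ order zero map. This is Loring's theorem on projectivity of cones;
see \cite[Proposition~1.2.4]{Wi}.
\item[(F4)]
A simple tracially $\cZ$-absorbing C*-algebra is not elementary
\cite[Remark~2.3(b)]{CLS}. Hence each nonzero hereditary subalgebra is
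infinite dimensional, and so contains arbitrarily many orthogonal positive
elements of norm one.
\end{itemize}

\begin{lemma}\label{lem_cut}
Let $\af$ be an action of $G$ on a simple C*-algebra $A$ with the weak
tracial Rokhlin property. Let $\delta>0$, and let $a_g\in A$ for $g\in G$,
with $a_1\geq0$ and $\|a_1\|=1$. Then there is a positive contraction
$h\in A$ such that $\|ha_1h\|>\frac12$ and $\|ha_g\af_g(h)\|<\delta$ for
all $g\neq1$.
\end{lemma}

\begin{proof}
Choose $\ep>0$ with $N^2\ep<\frac12$ and $(1+\|a_g\|)\ep<\delta$ for all
$g$. Apply Definition~\ref{def_wtrp} with $F=\{a_g\colon g\in G\}$, $x=0$,
and $d=a_1$. For $s\neq t$ we have
$\|f_sa_gf_t\|=\|[f_s,a_g]f_t\|<\ep$. The elements $f_sa_1f_s$ are
orthogonal, so
\[
1-\ep<\|fa_1f\|\leq\max_{s\in G}\|f_sa_1f_s\|+N(N-1)\ep.
\]
Let $h=f_s$ attain the maximum. Then $\|ha_1h\|>1-N^2\ep>\frac12$, and for
$g\neq1$ we have
$\|ha_g\af_g(h)\|\leq\|f_sa_gf_{gs}\|+\|a_g\|\ep<\delta$.
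\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop_comp}
Let $\af$ be an action of $G$ on a simple C*-algebra $A$ with the weak
tracial Rokhlin property, and let $C$ be an intermediate algebra. Then:
\begin{enumerate}
\item\label{P1}
$C$ is simple.
\item\label{P2}
For every $a\in C_+\setminus\{0\}$ there is $c\in A_+\setminus\{0\}$ such
that every $b\in(A^\af)_+$ with $b\precsim_A c$ satisfies
$b\precsim_C a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a\in C_+\setminus\{0\}$. If $C\subseteq A$, put $a_g=a$ for all
$g\in G$. Otherwise, write $a=\sum_g a_gu_g$ with $a_g\in A$. In both
cases $a_1$ is positive and nonzero, since the canonical expectation onto
$A$ is faithful. Rescale $a$ so that $\|a_1\|=1$. Take $h$ from
Lemma~\ref{lem_cut} with $\delta=1/(3N)$, and set
\[
m=ha_1h
\qquad\text{and}\qquad
c=\bigl(m^2-\tfrac14\bigr)_+.
\]
Then $c\neq0$ and $c^{1/2}m^2c^{1/2}\geq\frac14c$.

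We claim that if $v_1,\ldots,v_k\in A$ and $b=\sum_{i=1}^k v_i^*cv_i$ lies
in $A^\af$, then there are $w_1,\ldots,w_k\in C$ such that
\begin{equation}\label{eq_dom}
b\leq 8N\sum_{i=1}^k w_i^*a^2w_i.
\end{equation}
To see this, put $y_i=c^{1/2}v_i$ and define
\begin{alignat*}{3}
w_i&=T(hy_i), &\qquad y_{i,g}&=\af_g(y_i)
   &\qquad&\text{if $C\subseteq A$},\\
w_i&=hy_i, &\qquad y_{i,g}&=u_gy_i
   &\qquad&\text{otherwise}.
\end{alignat*}
In both cases $w_i\in C$, and $\sum_i y_{i,g}^*y_{i,g}=b$ for every $g$.
(In the first case this uses $\af_g(b)=b$.) In both cases, expanding
$haw_i$ gives $\sum_g ha_g\af_g(h)y_{i,g}$, that is,
\begin{equation}\label{eq_key}
my_i=haw_i-\sum_{g\neq1}ha_g\af_g(h)\,y_{i,g}.
\end{equation}
The right hand side has $N$ terms. Apply the inequality
$(\sum_{j=1}^N t_j)^*(\sum_{j=1}^N t_j)\leq N\sum_{j=1}^N t_j^*t_j$ to it
and sum over $i$. This gives
\[
\tfrac14 b
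\leq\sum_{i=1}^k y_i^*m^2y_i
\leq N\sum_{i=1}^k w_i^*a^2w_i+N(N-1)\delta^2\,b.
\]
Since $N(N-1)\delta^2<\frac18$, the claim follows.

We prove \eqref{P1}. Let $I$ be the closed ideal of $C$ generated by $a$,
let $b\in(A^\af)_+$, and let $\ep>0$. By (F2) and (F1), the invariant
element $(b-\ep)_+$ has the form $\sum_i v_i^*cv_i$. By the claim it lies
in $I$. Thus $A^\af\subseteq I$. As $A^\af$ contains an approximate
identity for $C$, we get $I=C$. Since $a$ was arbitrary, $C$ is simple.

We prove \eqref{P2}. Let $b\in(A^\af)_+$ satisfy $b\precsim_A c$, and let
$\ep>0$. By (F1), $(b-\ep)_+=v^*cv$ for some $v\in A$. The claim with
$k=1$ gives $(b-\ep)_+\precsim_C a^2\precsim_C a$. Since $\ep$ was
arbitrary, $b\precsim_C a$.
\end{proof}

\begin{lemma}\label{lem_oz}
Let $A$ and $\af$ be as in Theorem~\ref{thmA}. Let $F\subseteq A$ be
finite, and let $\ep>0$, $n\in\N$, $x\in(A^\af)_+$, and
$c\in A_+\setminus\{0\}$. Then there is a c.p.c.\ order zero map
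$\psi\colon M_n\to A^\af$ such that:
\begin{enumerate}
\item\label{O1}
$\bigl(x(1-\psi(1))x-\ep\bigr)_+\precsim_A c$.
\item\label{O2}
$\|[\psi(z),y]\|<\ep$ for all $y\in F$ and all contractions $z\in M_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $F$ so that it is $G$-invariant. We first choose $d\in A_+$ of
norm one with
\begin{equation}\label{eq_d}
d\oplus\bigoplus_{g\in G}\af_g(d)\precsim c.
\end{equation}
Write $G=\{g_1,\ldots,g_N\}$ and put $g_0=1$. By (F4) there are nonzero
orthogonal positive elements $c_0,\ldots,c_N\in\overline{cAc}$. Put
$b_j=\af_{g_j}^{-1}(c_j)$. Since $A$ is simple, some product
$v=b_0s_1b_1\cdots s_Nb_N$, with $s_j\in A$, has norm one. Then $d=v^*v$
satisfies $d\precsim b_j$ for every $j$, which gives \eqref{eq_d}.

For $k\in\N$, apply Definition~\ref{def_wtrp} to $F$, $1/k$, $x$, and $d$,
obtaining elements $f_g^{(k)}$ with sum $f^{(k)}$. Then apply
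Definition~\ref{def_tza} to $F\cup\{f_1^{(k)}\}$, $1/k$, $n$, $x$, and
$d$, obtaining $\ph_k\colon M_n\to A$. By \eqref{eq_d}, the element
\[
r_k=\bigl(x(1-f^{(k)})x-\tfrac1k\bigr)_+
   +T\Bigl(\bigl(x(1-\ph_k(1))x-\tfrac1k\bigr)_+\Bigr)
\]
satisfies $r_k\precsim c$.

Pass to $A_\infty=\ell^\infty(\N,A)/c_0(\N,A)$, on which $\af$ and $T$ act
coordinatewise. Our sequences define orthogonal positive contractions
$f_g=\af_g(f_1)$ which commute with $F$ and have sum $f=T(f_1)$, and a
c.p.c.\ order zero map $\ph\colon M_n\to A_\infty$ whose range commutes
with $F\cup\{f_1\}$. Thus $z\mapsto f_1\ph(z)$ is c.p.c.\ of order zero,
and its $N$ translates have mutually orthogonal ranges which commute with
$F$. Therefore
\[
\theta(z)=T\bigl(f_1\ph(z)\bigr)
\]
defines a c.p.c.\ order zero map $\theta\colon M_n\to(A^\af)_\infty$ whose
range commutes with $F$. Since $f_1(1-\ph(1))\leq1-\ph(1)$ and $x$ is
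invariant,
\begin{equation}\label{eq_rem}
\begin{split}
x(1-\theta(1))x
&=x(1-f)x+T\bigl(xf_1(1-\ph(1))x\bigr)\\
&\leq x(1-f)x+T\bigl(x(1-\ph(1))x\bigr).
\end{split}
\end{equation}
The last expression is represented by the sequence $(r_k)$.

By (F3), $\theta$ lifts to a sequence of c.p.c.\ order zero maps
$\psi_k\colon M_n\to A^\af$. Take $\psi=\psi_k$ with $k$ large. Then
\eqref{O2} holds, because $M_n$ is finite dimensional, and \eqref{eq_rem}
gives $x(1-\psi(1))x-\ep\leq r_k$. Multiplying on both sides by
$t=(x(1-\psi(1))x-\ep)_+$ yields $t^3\leq tr_kt$. Hence
$t\precsim r_k\precsim c$, which is~\eqref{O1}.
\end{proof}

\begin{theorem}\label{thm_fg}
Let $A$ and $\af$ be as in Theorem~\ref{thmA}. Then every intermediate
algebra $C$, including $A^\af$ and $\CP$, is simple and tracially
$\cZ$-absorbing.
\end{theorem}

\begin{proof}
Simplicity is Proposition~\ref{prop_comp}\eqref{P1}. If $C$ were one
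dimensional, the norm would be additive on $(A^\af)_+$. Orthogonal
positive elements $c_0,\ldots,c_N\in A$ of norm one, which exist by (F4),
would then give $N+1\leq\sum_j\|T(c_j)\|=\|T(\sum_jc_j)\|\leq N$. So
$C\not\cong\mathbb{C}$.

Let $F\subseteq C$, $\ep$, $n$, and $x,a\in C_+$ be as in
Definition~\ref{def_tza}. Let $F_0\subseteq A$ be the finite set of all
coefficients $y_g$ of the elements $y=\sum_gy_gu_g$ of $F$. Choose $c$ for
$a$ by Proposition~\ref{prop_comp}\eqref{P2}. Choose $\eta>0$ with
$(N+2\|x\|+\|x\|^2)\eta<\ep$, and a positive contraction $e\in A^\af$ with
$\|ex-x\|<\eta$. Lemma~\ref{lem_oz}, applied to $F_0$, $\eta$, $n$, $e$,
and $c$, provides $\psi\colon M_n\to A^\af\subseteq C$.

The element $b=(e(1-\psi(1))e-\eta)_+$ is invariant and $b\precsim_A c$,
so $b\precsim_C a$. Moreover,
\[
\|x(1-\psi(1))x-xbx\|\leq2\eta\|x\|+\eta\|x\|^2<\ep.
\]
By (F1), $(x(1-\psi(1))x-\ep)_+\precsim_C xbx\precsim_C a$. This is
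Condition~\eqref{Z1} of Definition~\ref{def_tza}. For
Condition~\eqref{Z2}, note that the range of $\psi$ commutes with every
$u_g$. So for $y\in F$ and $\|z\|\leq1$ we have
\[
\|[\psi(z),y]\|\leq\sum_{g\in G}\|[\psi(z),y_g]\|<N\eta<\ep.
\qedhere
\]
\end{proof}

\begin{remark}
The Rokhlin hypothesis enters Proposition~\ref{prop_comp} only through
Lemma~\ref{lem_cut}. By \cite[Lemma~3.2]{Ki}, the conclusion of that lemma
holds for every pointwise outer action of a finite group on a simple
C*-algebra. Hence so does the proposition.
\end{remark}

\section{The nuclear case}\label{sec_nuc}

We now prove Part~\eqref{A3} of Theorem~\ref{thmA}. The following lemma
holds for arbitrary actions. It is a standard type of consequence of the
Pimsner--Popa inequality \cite{PP}, and we claim no novelty for it. Recall
that if $\sigma$ is completely positive, then $\sigma\otimes\id$ extends
to a completely positive map on both the maximal and the minimal tensor
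products \cite[Theorem~3.5.3]{BO}.

\begin{lemma}\label{lem_nuc}
Let $\af$ be any action of $G$ on a nuclear C*-algebra $A$. Then every
intermediate algebra $C$ is nuclear.
\end{lemma}

\begin{proof}
There are completely positive maps $\sigma\colon C\to A$ and
$\tau\colon A\to C$ such that $\tau\sigma-\id_C$ is completely positive.
Indeed, if $C\subseteq A$, let $\sigma$ be the inclusion and let $\tau=T$.
Then $\tau\sigma-\id_C=\sum_{g\neq1}\af_g|_C$. If $A\subseteq C$, let
$\sigma(\sum_gy_gu_g)=Ny_1$ and let $\tau$ be the inclusion. In a faithful
regular representation on $\ell^2(G,H)$, with coordinate projections
$p_g$, we then have
\[
\tau\sigma(y)-y
=N\sum_{g\in G}p_gyp_g-y
=\frac12\sum_{s,t\in G}(p_s-p_t)\,y\,(p_s-p_t),
\]
which is completely positive as a function of $y$.

Let $Y$ be any C*-algebra, and let $w\geq0$ be in the kernel of
$C\otimes_{\max}Y\to C\otimes_{\min}Y$. Then $(\sigma\otimes\id)(w)$ is in
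the kernel of $A\otimes_{\max}Y\to A\otimes_{\min}Y$, which is zero. Hence
$-w=((\tau\sigma-\id_C)\otimes\id)(w)\geq0$, and so $w=0$. Thus
$C\otimes_{\max}Y=C\otimes_{\min}Y$.
\end{proof}

\begin{corollary}\label{cor_zs}
Let $A$ and $\af$ be as in Theorem~\ref{thmA}, with $A$ separable and
nuclear. Then every intermediate algebra is nuclear and $\cZ$-stable.
\end{corollary}

\begin{proof}
An intermediate algebra is separable, being contained in $\CP$. It is
nuclear by Lemma~\ref{lem_nuc}, and simple and tracially $\cZ$-absorbing
by Theorem~\ref{thm_fg}. By the theorem of Castillejos, Li, and Szab\'o
\cite[Theorem~A]{CLS}, every C*-algebra with these four properties is
$\cZ$-stable.
\end{proof}

\end{document}
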